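# Resolving and extension-closed subcategories for all gentle algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the resolving subcategories of the module category of an arbitrary finite-dimensional gentle algebra. They correspond to maximal laminations of its surface, together with a set of eigenvalues for each closed leaf and a set of punctures. We deduce this from an intersection criterion that determines the closure under extensions and summands of any set of perfect complexes. The criterion also determines all thick subcategories of perfect complexes, including those generated by bands. As a further consequence, we classify all tilting modules, finitely generated or not, up to equivalence.

## 1. Introduction

Throughout, $k$ is an algebraically closed field and $A$ is a connected finite-dimensional gentle $k$-algebra with quiver $Q$. Subcategories are full and closed under isomorphisms, finite sums and summands. A subcategory of $\operatorname{mod}A$ is *resolving* if it contains the projectives and is closed under extensions and kernels of epimorphisms. For a set $S$ of objects of $\operatorname{per}A=K^b(\operatorname{proj}A)$, let $\operatorname{ext}S$ be the smallest extension-closed subcategory containing $S$.

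### 1.1. Previous results

In finite global dimension, Auslander and Reiten [AR] matched the *contravariantly finite* resolving subcategories with basic tilting modules. Chang [Ch] describes the finite-dimensional tilting modules of a gentle algebra on its surface. Dequêne and Schoonheere [DS1–3] set out to compute all resolving subcategories for gentle algebras, and did so when $Q$ is a tree. In that case the surface is a disc, there are finitely many indecomposables, and the global dimension is finite. The tame hereditary case is covered by [AS].

Chan and Demonet [CD] classified the *torsion classes* of every gentle algebra by non-crossing infinite strings with parameters; see also [BL]. Their theorem suggested the form of Theorem B below. Broomhead [Br] classified the thick subcategories of discrete derived categories. For gentle algebras of finite global dimension, Page [Pa] classified the Ext-connected thick subcategories generated by finitely many *string* objects, but not those generated by bands.

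We impose no restriction on the surface, the representation type or the global dimension.

### 1.2. Lines

The maximal nonzero paths of $A$, supplemented by trivial paths, pass through each vertex of $Q$ exactly twice. They are the vertices of the ribbon graph $\Gamma$ of $A$, whose edges are the vertices of $Q$ [OPS]. The half-edges at each vertex of $\Gamma$ are linearly ordered.

Let $T$ be the universal covering tree of $\Gamma$ and $G$ its free group of deck transformations. The universal cover $\tilde A$ of $A$ is the following $k$-category. Its objects are the edges of $T$. There is one basis morphism $e\to f$ whenever $e\le f$ at a common vertex. Non-identity basis morphisms at different vertices compose to zero. We choose the orders so that $\tilde A/G$ is the category of indecomposable projective $A$-modules.

Draw $T$ in the plane with the edges at each vertex in counterclockwise order, and mark the corner between the last edge and the first. Walk counterclockwise around a finite subtree and record each vertex when passing its marked corner. This defines a $G$-invariant cyclic order on the vertex set $V$ of $T$, with the following property.

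**(P)** The vertex sets of two disjoint subtrees do not interlace.

Unroll this cyclic order to a totally ordered set $L$ with an automorphism $x\mapsto x^+>x$ whose orbit set is $V$. Its inverse is written $x\mapsto x^-$. A *cut* is a nonempty proper initial segment of $L$. We order cuts by inclusion and identify $x\in L$ with the cut $\{y: y\le x\}$.

A *line* is a pair of cuts $\ell=(a,b)$ with $a<b<a^+$. Its *endpoints* are the classes of $a$ and $b$ modulo $+$. It is an *arc* if $a,b\in L$. Put
$$(a,b)[1]=(b,a^+),\qquad (a,b)\rightsquigarrow(a',b')\iff a\le a'<b\le b'<a^+ .$$
The relation $\rightsquigarrow$ holds *strictly* if all four inequalities are strict.

In the surface model [BCS, OPS], $V$ is the set of lifted $\circ$-points. The cut $x\in L$ is the $\bullet$-point following $x$, and the other cuts are punctures and points at infinity. Thus a line is a graded, possibly infinite, curve in the universal cover, and $\rightsquigarrow$ is an intersection of degree zero. The proofs do not use this picture.

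Sections 2 and 3 attach an object $E(\ell)\in D(\tilde A)$ to each line and define an action of $G$ on lines. Each indecomposable $Z\in\operatorname{per}A$ has a $G$-orbit of lines, its *lifts*. The lifts of a string complex are arcs. A band complex $B_{\lambda,m}$ has an eigenvalue $\lambda\in k^\times$ and a size $m\geq1$. Its lifts are periodic lines, called its *axes*, which do not depend on $\lambda$ or $m$.

The *shadow* $\operatorname{Sh}(Z)$ is the set of lines $\ell$ such that $z\rightsquigarrow\ell$ for some lift $z$ of $Z$, where the relation must be strict if $Z$ is a band. Put $\operatorname{Sh}(S)=\bigcup_{W\in S}\operatorname{Sh}(W)$.

### 1.3. Results

**Theorem A.** *Let $S$ be a set of indecomposable objects of $\operatorname{per}A$, and let $Z\in\operatorname{per}A$ be indecomposable. Then $Z\in\operatorname{ext}S$ if and only if both of the following hold.*

(a) $\operatorname{Sh}(Z)\subseteq\operatorname{Sh}(S)$.

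(b) *If $Z$ is a band with axis $\omega$, then either $\omega$ and $\omega[1]$ both lie in $\operatorname{Sh}(S)$, or $S$ contains a band with the same axis and eigenvalue as $Z$.*

Call $\ell$ an *accordion* if $E(\ell)$ is a module. The accordions are exactly the finite and infinite strings of $\tilde A$ (Lemma 6.1), so every indecomposable $A$-module lifts to a $G$-orbit of accordions. Write $\ell\perp\ell'$ if there is no $i>0$ with $\ell\rightsquigarrow\ell'[i]$. We use the same notation for sets of lines.

A *lamination* is a $G$-invariant set $\Lambda$ of accordions of finite projective dimension with $\Lambda\perp\Lambda$. The last condition says that no two leaves cross, and that leaves with a common endpoint pass through a common vertex of the quiver of $\tilde A$ (Lemma 6.1). A *closed leaf* is a $G$-orbit of band axes in $\Lambda$.

Let $\mathcal C(A)$ be the set of cycles with full relations in $Q$, that is, the punctures of the surface. These index the factors of the singularity category [Ka]. For a module $M$, let $\sigma(M)\subseteq\mathcal C(A)$ be the set of factors in which $M$ has nonzero image.

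**Theorem B.** *The resolving subcategories of $\operatorname{mod}A$ are in bijection with the triples $(\Lambda,\Theta,\Sigma)$, where $\Lambda$ is a maximal lamination, $\Theta$ assigns an arbitrary subset of $k^\times$ to each closed leaf of $\Lambda$, and $\Sigma\subseteq\mathcal C(A)$.*

*An indecomposable module $M$ with lift $z$ lies in the subcategory $\mathcal R(\Lambda,\Theta,\Sigma)$ if and only if:*

1. $z\perp\Lambda$;
2. *if $M$ is a band module and $z\in\Lambda$, then its eigenvalue lies in $\Theta(z)$;*
3. $\sigma(M)\subseteq\Sigma$.

*Moreover, $\mathcal R(\Lambda,\Theta,\Sigma)\subseteq\mathcal R(\Lambda',\Theta',\Sigma')$ if and only if $\Lambda\perp\Lambda'$, $\Theta\subseteq\Theta'$ on common closed leaves, and $\Sigma\subseteq\Sigma'$.*

For example, the Kronecker algebra has one maximal lamination for each basic finite-dimensional tilting module, and four more. Each of these four consists of the closed curve and two leaves spiralling towards it. Together with $\Theta$, they encode an arbitrary set of tubes, that is, a subset of $\mathbb P^1(k)$.

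Say that $Z$ *crosses* $\ell$ if some shift of $\ell$ lies in $\operatorname{Sh}(Z)$. This depends only on the ungraded curves. Say that $S$ *fills* $Z$ if every line crossed by $Z$ is crossed by a member of $S$. Applying Theorem A to all shifts of $S$ gives the following.

**Corollary C.** *An indecomposable $Z\in\operatorname{per}A$ lies in the thick subcategory generated by $S$ if and only if $S$ fills $Z$, with one extra condition: if $Z$ is a band whose axis is crossed by no member of $S$, then $S$ must contain a band with the same curve and eigenvalue.*

By [ŠP], compactly generated t-structures and co-t-structures on $D(A)$ correspond to extension-closed subcategories of $\operatorname{per}A$ that are closed under $[1]$ and $[-1]$ respectively. So Theorem A describes these as well.

Finally, $\mathcal R\mapsto\ker\operatorname{Ext}^{>0}(\mathcal R,-)$ is a bijection from resolving subcategories of bounded projective dimension to tilting classes in $\operatorname{Mod}A$ [AHT, BŠ]. Since $A$ is Gorenstein [GR], these are the subcategories with $\Sigma=\emptyset$.

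**Corollary D.** *Equivalence classes of tilting $A$-modules, of any finite projective dimension and not necessarily finitely generated, are in bijection with the pairs $(\Lambda,\Theta)$.*

The proof of Theorem A does not compute iterated extensions. We instead determine, for an arbitrary unbounded complex $N$, which perfect complexes map nontrivially to $N$. This is possible because the universal cover is derived equivalent to a linear order.

## 2. The universal cover

Fix $o\in L$ and put $I=\{x\in L: o<x<o^+\}$. A $kI$-module is a contravariant functor from $I$ to vector spaces. For cuts $o\le a<b<o^+$, let $E(a,b)$ be the interval module supported on $b\setminus a$. Every line is a shift of exactly one such pair, and we put $E(\ell[n])=E(\ell)[n]\in D(kI)$. We also put $E(a,a)=E(a,a^+)=0$. The representable modules are the $E(o,x)$ with $x\in I$, and the perfect objects are the finite sums of objects $E(z)$ with $z$ an arc.

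**Lemma 2.1.**

1. $\operatorname{Hom}(E(\ell),E(\ell'))$ is one-dimensional if $\ell\rightsquigarrow\ell'$, and zero otherwise. If $z,z'$ are arcs with $z\rightsquigarrow z'\rightsquigarrow\ell$ and $z\rightsquigarrow\ell$, then the corresponding nonzero maps have nonzero composite.
2. Every line $\ell$ is the coordinatewise supremum of a sequence of arcs $z_1\rightsquigarrow z_2\rightsquigarrow\cdots$. For any such sequence, $E(\ell)$ is the homotopy colimit of the $E(z_n)$ along nonzero maps.
3. If $(c,d)\rightsquigarrow(a,b)[1]$, that is, $a<c\le b<d\le a^+$, there is a triangle
$$E(a,b)\to E(a,d)\oplus E(c,b)\to E(c,d)\to E(a,b)[1].$$
4. If $M\in D(kI)$ is indecomposable and $\operatorname{Hom}(X,M)$ is finite-dimensional for all perfect $X$, then $M\cong E(\ell)$ for some line $\ell$.

*Proof.* Suppose that the endpoints of an arc $z$ lie in $I'\cup\{o\}$, where $I'\subseteq I$ is finite. Then, naturally in $M$,
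$$\operatorname{Hom}(E(z),M)=\operatorname{Hom}(E(z)|_{I'},M|_{I'}).\tag{2.1}$$
So when the source is an arc, (1) is the usual description of the derived category of a linear quiver of type $A_n$.

The first assertion of (2) holds because $L$ is countable. For the second, shift so that $E(\ell)$ is a module. Almost all $E(z_n)$ are then interval modules, and their colimit is $E(\ell)$.

The Milnor sequence now gives $\operatorname{Hom}(E(\ell),E(\ell'))=\varprojlim\operatorname{Hom}(E(z_n),E(\ell'))$, since the terms are finite-dimensional. For $\ell'=(a',b')$, the lines $\ell\rightsquigarrow\ell'$ form the half-open rectangle $(b'^-,a']\times(a',b']$. For all large $n$, therefore, $z_n\rightsquigarrow\ell'$ if and only if $\ell\rightsquigarrow\ell'$. This completes (1).

For (3), choose cuts $o=c_0<\dots<c_n<o^+$ that include all the endpoints. There is an exact functor from representations of $A_n$ to $kI$-modules that are constant on each $c_j\setminus c_{j-1}$. Apply it to the corresponding standard triangle in type $A_n$.

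For (4), each $H^i(M)$ is pointwise finite-dimensional, so it is the dual of a covariant functor. The category $kI$ is a directed union of hereditary categories and has weak global dimension at most one. Hence each $H^i(M)$ has injective dimension at most one, and $M\cong\bigoplus_i H^i(M)[-i]$. By [CB], a pointwise finite-dimensional module over a countable linear order is a direct sum of interval modules. ∎

The inequalities also show two facts that we use repeatedly. For given $\ell,\ell'$, the relation $\ell\rightsquigarrow\ell'[n]$ holds for at most one $n$. If $\ell$ and $\ell'$ have exactly one common endpoint, then up to shift they are related in exactly one direction.

Let $P_e$ be the representable $\tilde A$-module at the edge $e$. The push-down functor $F:\operatorname{Mod}\tilde A\to\operatorname{Mod}A$ takes direct sums over $G$-orbits of edges. Its right adjoint is the pull-up $U$. Both are exact, they induce adjoint functors on derived categories, and $UFM=\bigoplus_{h\in G}hM$.

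A reduced path in $T$ determines, up to shift, a *string complex* over $\tilde A$. It has one term $P_e$ for each edge of the path, and its differential consists of the basis morphisms between consecutive edges. By [BM] (see also [OPS]), the indecomposables of $\operatorname{per}A$ are the push-downs of the finite string complexes and the band complexes recalled in Section 3. In particular, finite string complexes over $\tilde A$ are indecomposable.

**Proposition 2.2.** There is an equivalence $D(\tilde A)\simeq D(kI)$ that identifies the string complex of a finite path with an arc having the same endpoints. The group $G$ acts on lines, compatibly with $[1]$ and $\rightsquigarrow$, so that $gE(\ell)\cong E(g\ell)$.

*Proof.* Let $x\in L$ represent a vertex of $T$. Its neighbours, in the order of the edges, are represented by elements $x<y_1<\dots<y_r<x^+$. Assign to these edges the arcs $(x,y_i)[n]$, with a common $n$. Since $T$ is a tree, the integers $n$ can be chosen so that each edge receives the same arc from both of its vertices.

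By (P) and Lemma 2.1(1), these arcs have no morphisms of nonzero degree and form a category isomorphic to $\tilde A$. By Lemma 2.1(3), they generate all arcs. The tilting theorem [Ke] gives the equivalence.

A string complex with at least two terms is the cone of a map between two shorter ones that share one endpoint. This map is nonzero, by indecomposability. Lemma 2.1(3) and induction identify the cone with an arc as claimed.

For $g\in G$, choose an automorphism $\hat g$ of $L$ that commutes with $+$ and induces $g$ on $V$. For each arc $z$ we have $gE(z)\cong E(\hat gz)[n(z)]$ for some integer $n(z)$. This integer is unchanged by shifts and along $\rightsquigarrow$, so it is a constant $n$. Put $g\ell=(\hat g\ell)[n]$. Lemma 2.1(2) gives $gE(\ell)\cong E(g\ell)$ for every line. This is an action because $E(\ell)$ determines $\ell$. ∎

From now on we often identify $\ell$ with $E(\ell)\in D(\tilde A)$.

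## 3. Bands

A *band path* is a bi-infinite reduced path in $T$ whose stabiliser $\langle g\rangle$ is nontrivial and preserves the degrees of its string complex $\tilde B$.

Choose a term $\beta$ of $\tilde B$, a shifted projective, towards which both adjacent differentials point. Let $\alpha[1]$ be the string complex strictly between $g^{-1}\beta$ and $\beta$. Put $\alpha_n=g^n\alpha$ and $\beta_n=g^n\beta$. The differential gives maps
$$\varphi_n:\alpha_n\to\beta_n,\qquad\psi_n:\alpha_n\to\beta_{n-1}.$$
They are nonzero in $D(\tilde A)$ because their cones are string complexes. We call the sequence $\dots,\alpha_n,\beta_n,\alpha_{n+1},\dots$ the *zigzag* of $\tilde B$.

Push down to obtain $\varphi,\psi:F\alpha\to F\beta$. For a $k[t^{\pm1}]$-module $W$, put
$$B(W)=\operatorname{cone}(\varphi\otimes1-\psi\otimes t:\ F\alpha\otimes_k W\to F\beta\otimes_k W).$$
Then $B(k[t^{\pm1}])\cong F\tilde B$. The band complexes are the objects $B_{\lambda,m}=B(k[t]/(t-\lambda)^m)$ with $\lambda\ne0$.

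Each member of the zigzag shares one endpoint with its predecessor and the other with its successor. By Lemma 2.1(1), after reversing the path if necessary,
$$\alpha_n=(x_n,y_n),\qquad\beta_n=(x_{n+1},y_n),\qquad x_n<x_{n+1},\quad y_{n+1}<y_n .$$
We fix this orientation and the choice of $\beta$ once for each band, compatibly with translations and shifts.

**Lemma 3.1.** We have $\sup x_n=\inf y_n=:u$ and $\sup y_n=\inf x_n^+=:v$. The *axis* $\omega=(u,v)$ is a line, $u,v\notin L$, and $\tilde B\cong E(\omega)$. An endpoint of an axis determines both the band path and the end of $T$ along which it is approached.

*Proof.* If $\sup x_n<\inf y_n$, some $z\in L$ satisfies $x_0<x_n<z<y_n<x_0^+$ for all $n\ge1$. For large $n$, the path of $\alpha_n$ is disjoint from the path joining $x_0$ to $z$. This contradicts (P). The argument for $v$ is the same. We have $u<y_0<v<x_0^+<u^+$. Neither $u$ nor $v$ lies in $L$, since each is the supremum of a strictly increasing sequence.

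The subcomplex of $\tilde B$ from $\beta_{-n}$ to $\beta_n$ is a string complex. The inclusions between these subcomplexes are nonzero in $D(\tilde A)$, since null-homotopic maps between minimal complexes are radical. This subcomplex is therefore the arc $(x_{n+1},y_{-n})$, the shift being fixed by the map from $\beta_0$. Lemma 2.1(2) gives $\tilde B\cong E(\omega)$.

Suppose two axes have a common endpoint. Each approaches it by a strictly increasing sequence of vertices tending to an end of $T$. Any tails of these two sequences interlace, so by (P) the two ends coincide. In a free action on a tree, an end lies on at most one periodic path. ∎

For a line $\ell$, let $J(\ell)$ be the set of members $\gamma$ of the zigzag with $\gamma\rightsquigarrow\ell$.

**Lemma 3.2.** Let $\ell=(a,b)$. The set $J(\ell)$ is an interval of the zigzag. If it is nonempty, it is infinite to the right exactly when $a=u$, and infinite to the left exactly when $b=v$.

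Moreover, $\omega\rightsquigarrow\ell$ strictly if and only if either $J(\ell)$ is finite with a $\beta$ at both ends, or $J(\ell[-1])$ is finite with an $\alpha$ at both ends.

*Proof.* For $\gamma=(x,y)$, the condition $a\in[x,y)$ defines an initial segment of the zigzag, and $b\in[y,x^+)$ defines a final segment. Their intersection is $J(\ell)$. Suppose it is nonempty.

- Its last member is an $\alpha$ if $a<u$, is a $\beta$ if $a>u$, and does not exist if $a=u$.
- Its first member is an $\alpha$ if $b<v$, is a $\beta$ if $b>v$, and does not exist if $b=v$.

Two $\beta$-ends thus give $u<a<v<b<u^+$, which says that $\omega\rightsquigarrow\ell$ strictly. Two $\alpha$-ends give $v^-<a<u<b<v$, which says that $\omega\rightsquigarrow\ell[1]$ strictly.

Conversely, suppose $u<a<v<b<u^+$. Choose $m,n$ with $y_{n+1}\le a<y_n$ and $x_m^+\le b<x_{m+1}^+$. If $m\le n$ then $\beta_m\in J(\ell)$. If $m>n$ then $\alpha_m\in J(\ell[-1])$. In each case the list above gives the required ends. ∎

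For $N\in D(A)$, consider the Kronecker module
$$K(N)=\big(\varphi^*,\psi^*:\operatorname{Hom}(F\beta,N)\rightrightarrows\operatorname{Hom}(F\alpha,N)\big),\qquad\theta_\lambda=\varphi^*-\lambda\psi^*.$$
Apply $\operatorname{Hom}(-,N)$ to the triangle defining $B_{\lambda,m}$. The resulting maps are block triangular with diagonal blocks $\theta_\lambda$. Hence
$$\operatorname{Hom}(B_{\lambda,m},N)\ne0\iff\theta_\lambda\text{ is not injective on }K(N)\text{ or not surjective on }K(N[-1]).\tag{3.1}$$
In particular, this condition does not depend on $m$.

For an interval $J$ of the zigzag, let $K_J$ be the Kronecker module with basis $J$ and maps $\varphi^*\beta_n=\alpha_n$, $\psi^*\beta_n=\alpha_{n+1}$, where members outside $J$ are read as zero. By Lemma 2.1(1), $\bigoplus_\gamma\operatorname{Hom}(\gamma,\ell)\cong K_{J(\ell)}$. To *complete* $K_J$ at an infinite end means to allow infinite sums towards that end.

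**Lemma 3.3.** Let $\lambda\neq0$. If $J$ is finite, then $\theta_\lambda$ has nonzero kernel on $K_J$ exactly when both ends are $\beta$'s, and nonzero cokernel exactly when both ends are $\alpha$'s. In these cases $K_J$ is preinjective and preprojective, respectively.

If $J$ is infinite, then $\theta_\lambda$ is bijective in each of the following cases:

- $J$ has one finite end, a $\beta$, and $K_J$ is not completed;
- $J$ has one finite end, an $\alpha$, and $K_J$ is completed;
- $J$ is the whole zigzag, and $K_J$ is completed at exactly one end.

*Proof.* For finite $J$, the matrix of $\theta_\lambda$ is bidiagonal of maximal rank. In the three infinite cases $\theta_\lambda$ is, respectively, a nonzero scalar plus a locally nilpotent operator, multiplication by a unit of $k[[s]]$, and multiplication by a nonzero element of $k((s))$. ∎

## 4. Test objects

The first construction adapts Ringel's string modules that are direct sums at one end and products at the other [Ri].

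**Proposition 4.1.** For each line $\ell$ there is $N_\ell\in D(A)$ such that, for every indecomposable $Z\in\operatorname{per}A$,
$$\operatorname{Hom}(Z,N_\ell)\ne0\iff\ell\in\operatorname{Sh}(Z).$$

*Proof.* Let $\Omega$ be a set of edges of $T$ that is empty, everything, or a half-tree. Define $F_\Omega$ like $F$, but take the product over the edges in $\Omega$ and the direct sum over the other edges. Only finitely many basis morphisms join $\Omega$ to its complement, so $F_\Omega$ is a well-defined exact functor.

Let $X$ be a perfect complex over $\tilde A$ and $e$ an edge. Computing with Hom complexes gives
$$\operatorname{Hom}(FX,F_\Omega M)=\Big\{(f_h)\in\prod_{h\in G}\operatorname{Hom}(hX,M):\ f_h=0\text{ for almost all }h\text{ with }he\notin\Omega\Big\}.\tag{4.1}$$
The choice of $e$ is immaterial, because it affects the condition $he\notin\Omega$ for only finitely many $h$. We take $N_\ell=F_\Omega E(\ell)$. For any $\Omega$, (4.1) proves the assertion when $Z$ is a string.

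To choose $\Omega$, consider the intervals $J(\ell)$ in all zigzags of all bands, including translates and shifts. By Lemmas 3.1 and 3.2, they have at most two infinite ends in total, at most one for each endpoint of $\ell$. These are distinct ends of $T$. We can therefore choose $\Omega$ to contain exactly those ends at which Lemma 3.3 calls for a completion.

Now let $Z$ be a band. In (4.1), group the factors according to the translates of its zigzag. The path of all but finitely many translates lies wholly inside or wholly outside $\Omega$. So $K(N_\ell)$ is obtained by direct sums and products from the modules $K_{J(\ell)}$, one for each translate, completed at the ends that lie in $\Omega$. The same holds for $K(N_\ell[-1])$ and the modules $K_{J(\ell[-1])}$.

By the choice of $\Omega$, the infinite intervals contribute no kernel or cokernel of $\theta_\lambda$. The assertion follows from (3.1) and Lemmas 3.2 and 3.3. ∎

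**Proposition 4.2.** Fix a band with axis $\omega$, and $\lambda\in k^\times$. For $i=0,1$ there is $N^i\in D(A)$ such that, for every indecomposable $Z\in\operatorname{per}A$,
$$\operatorname{Hom}(Z,N^i)\neq0\iff\omega[i]\in\operatorname{Sh}(Z)\ \text{ or }\ Z\cong B_{\lambda,m}\text{ for some }m.$$

*Proof.* Let $W$ be a nonzero $k[t^{\pm1}]$-module and $X$ a perfect complex over $\tilde A$. The Hom complex from $FX$ to $F\tilde B$ is the direct sum of the Hom complexes from $hX$ to $\tilde B$, and $t$ permutes these summands freely. Hence
$$\operatorname{Hom}(FX,B(W)[i])=\Big(\bigoplus_{h\in G}\operatorname{Hom}(hX,\omega[i])\Big)\otimes_{k[t^{\pm1}]}W.$$
So a string $Z$ maps nontrivially to $B(W)[i]$ exactly when $\omega[i]\in\operatorname{Sh}(Z)$.

Let $Z$ be a band. Its Kronecker modules in (3.1) decompose according to the $\langle g\rangle$-orbits of translates of its zigzag. A translate that does not run along the path of $\tilde B$ has trivial stabiliser in $\langle g\rangle$. By Lemmas 3.1 and 3.2, its orbit contributes $K_J\otimes_kW$ with $J$ finite. These summands give a nonzero map $Z\to B(W)[i]$ exactly when $\omega[i]\in\operatorname{Sh}(Z)$.

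There is one further summand if $Z=B_{\mu,m}[j]$. The inclusion $\iota:F\beta\to F\tilde B$ satisfies $\iota\varphi=t\iota\psi$. On this summand $\theta_\mu$ is therefore $t-\mu:W\to W$. Its kernel contributes when $j=i$, its cokernel contributes when $j=i-1$, and there is no contribution for other $j$.

Now take
$$N^0=B\big(k[t,(t-\lambda)^{-1}]/k[t]\big),\qquad N^1=B\big(k[t]_{(t-\lambda)}\big)[1].$$
On the first module, $t-\mu$ is always surjective and has a kernel only for $\mu=\lambda$. On the second, it is always injective and has a cokernel only for $\mu=\lambda$. ∎

## 5. Proof of Theorem A

For $N\in D(A)$, let $\operatorname{Supp}N$ be the set of lines $\ell$ such that $\operatorname{Hom}(W,N)\ne0$ for every indecomposable $W\in\operatorname{per}A$ with $\ell\in\operatorname{Sh}(W)$. This set is $G$-invariant. The key point is that it is large enough to detect maps into $N$.

**Proposition 5.1.** Let $Z\in\operatorname{per}A$ be indecomposable, with $\operatorname{Hom}(Z,N)\neq0$. Then either $\operatorname{Supp}N$ meets $\operatorname{Sh}(Z)$, or $Z$ is a band with axis $\omega$ and $\operatorname{Supp}N$ contains $\omega$ or $\omega[1]$.

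*Proof.* **Step 1: local decomposition.** View $M=UN$ as an object of $D(kI)$. Exhaust $I$ by finite sets $I_1\subseteq I_2\subseteq\cdots$. Each $M|_{I_n}$ is a complex of representations of a linear quiver, so it is a direct sum of shifted interval modules. Call a line $\ell$ *present* if $E(\ell)|_{I_n}$ is a direct summand of $M|_{I_n}$ for every $n$.

Every indecomposable summand of $M|_{I_n}$ is the restriction of a present line. Indeed, an interval module restricts to an interval module or to zero. By the Krull–Schmidt–Azumaya theorem, our summand is the restriction of an indecomposable summand of $M|_{I_{n+1}}$. Repeating this gives compatible intervals in all $I_m$ with $m\ge n$. Their union is an interval of $I$, which with the given shift defines the required line.

Together with (2.1), this gives:

**(∗)** On the full subcategory spanned by finitely many arcs, $\operatorname{Hom}(-,M)$ is a direct sum of functors $\operatorname{Hom}(-,\ell)$ with $\ell$ present. Every present line gives a direct summand.

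In particular, for an arc $z$, the space $\operatorname{Hom}(Fz,N)=\operatorname{Hom}(z,M)$ is nonzero exactly when $z\rightsquigarrow\ell$ for some present $\ell$.

**Step 2: present lines lie in $\operatorname{Supp}N$.** It remains to test a present line $\ell$ against a band with an axis $\omega$ such that $\omega\rightsquigarrow\ell$ strictly. The zigzag representation $\gamma\mapsto\operatorname{Hom}(\gamma,M)$ is the periodic unfolding of $K(N)$. Lemma 3.2 gives two cases.

Suppose $J=J(\ell)$ is finite with two $\beta$-ends. Apply (∗) to $J$ and its two neighbours. The inclusion of the summand given by $\ell$ extends by zero to a map of representations of the whole zigzag. This yields a nonzero map $K_J\to K(N)$. Its image is a nonzero preinjective Kronecker module, so its source space has larger dimension than its target space. Thus no $\theta_\lambda$ is injective on $K(N)$.

Suppose instead that $J=J(\ell[-1])$ is finite with two $\alpha$-ends. The projection onto the summand similarly yields a nonzero map $K(N[-1])\to K_J$. Its image is a nonzero preprojective module, so no $\theta_\lambda$ is surjective on $K(N[-1])$.

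In both cases (3.1) applies. This completes Step 2 and proves the proposition when $Z$ is a string.

**Step 3: a limit criterion.** Let $Z=B_{\lambda,m}$, with axis $\omega$. Fix $i\in\{0,1\}$ and suppose that the intervals $J(\ell[-i])$, for $\ell$ present, have unbounded length. We claim that $\omega[i]\in\operatorname{Supp}N$.

Let $\omega[i]\in\operatorname{Sh}(W)$, and let $w$ be a lift of $W$ witnessing this. Then $w\rightsquigarrow\omega[i]$ strictly; for an arc $w$ this holds because $u,v\notin L$. Given $n$, we can translate a suitable present line by a power of $g$ to get $\ell'\in\operatorname{Supp}N$ with $\alpha_{-n},\alpha_n\in J(\ell'[-i])$. The coordinates of $\ell'[-i]$ then lie in $[x_n,y_n)$ and $[y_{-n},x_{-n}^+)$. These intervals shrink to $u$ and $v$. For large $n$ we therefore have $w\rightsquigarrow\ell'$ strictly, and so $\operatorname{Hom}(W,N)\neq0$.

**Step 4: conclusion for bands.** We use (3.1). First suppose that $\theta_\lambda\xi=0$ for some $\xi\ne0$ in $K(N)$. The elements $\xi_n=\lambda^{-n}\xi\in\operatorname{Hom}(\beta_n,M)$ satisfy
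$$\xi_n\varphi_n=\xi_{n-1}\psi_n.$$
Apply (∗) to the window $\alpha_{-r},\dots,\alpha_{r+1}$ of the zigzag. Choose a summand, given by a present line $\ell_r$, in which $\xi_0$ has nonzero component.

The components of the $\xi_n$ satisfy the same equations, and the maps inside $J(\ell_r)$ are isomorphisms. So the component of $\xi_n$ is nonzero for each $\beta_n\in J(\ell_r)$ in the window. Consequently $J(\ell_r)$ cannot end at an $\alpha_n$ in the interior of the window: exactly one side of the equation at $\alpha_n$ would vanish.

If some $J(\ell_r)$ has two $\beta$-ends, then $\ell_r\in\operatorname{Sh}(Z)\cap\operatorname{Supp}N$. Otherwise each $J(\ell_r)$ reaches from $\beta_0$ to an end of its window, and Step 3 gives $\omega\in\operatorname{Supp}N$.

Now suppose that $\theta_\lambda$ is not surjective on $K(N[-1])$. Choose a linear form $\eta\neq0$ that kills its image. The forms $\eta_n=\lambda^n\eta$ on $\operatorname{Hom}(\alpha_n,M[-1])$ satisfy $\eta_n\varphi_n^*=\eta_{n+1}\psi_{n+1}^*$. In each window choose a summand on which $\eta_0\ne0$. The same argument, with $\alpha$ and $\beta$ exchanged, gives either a present line $\ell$ such that $J(\ell[-1])$ has two $\alpha$-ends, or $\omega[1]\in\operatorname{Supp}N$. In the former case $\ell\in\operatorname{Sh}(Z)$. ∎

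The next lemma is due to Šťovíček and Pospíšil [ŠP]. We include a short proof.

**Lemma 5.2.** A perfect complex $Z$ lies in $\operatorname{ext}S$ if and only if $\operatorname{Hom}(Z,N)=0$ for every $N\in D(A)$ with $\operatorname{Hom}(S,N)=0$.

*Proof.* The condition is clearly necessary. Conversely, put $Z_0=Z$ and form triangles $X_n\to Z_n\to Z_{n+1}$, where $X_n$ is the coproduct of objects of $S$ indexed by all their maps to $Z_n$. Then $N=\operatorname{hocolim}Z_n$ satisfies $\operatorname{Hom}(S,N)=0$. By the hypothesis and compactness, $Z\to Z_n$ is zero for some $n$.

We show by induction on $n$ that a map $f:C\to Z$, with $C$ perfect, factors through $\operatorname{ext}S$ if it vanishes in $Z_n$. This is trivial for $n=0$. Otherwise $C\to Z_{n-1}$ factors through a finite subsum $X'$ of $X_{n-1}$. Form a triangle $C'\to C\to X'$. By induction, $C'\to Z$ factors through some $Y\in\operatorname{ext}S$. Then $f$ factors through the homotopy pushout of $C\leftarrow C'\to Y$, which is an extension of $X'$ by $Y$.

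Taking $f=\mathrm{id}_Z$ finishes the proof. ∎

*Proof of Theorem A.* Suppose $Z\in\operatorname{ext}S$. If $\ell\notin\operatorname{Sh}(S)$, then $\operatorname{Hom}(S,N_\ell)=0$. Hence $\operatorname{Hom}(Z,N_\ell)=0$ and $\ell\notin\operatorname{Sh}(Z)$. This proves (a). If (b) failed, one of the objects $N^i$ of Proposition 4.2 would satisfy $\operatorname{Hom}(S,N^i)=0$ and $\operatorname{Hom}(Z,N^i)\neq0$, which is impossible.

Conversely, assume (a) and (b), and let $\operatorname{Hom}(S,N)=0$. Then $\operatorname{Supp}N$ is disjoint from $\operatorname{Sh}(S)$, and hence from $\operatorname{Sh}(Z)$. Suppose $\operatorname{Hom}(Z,N)\ne0$. By Proposition 5.1, $Z=B_{\lambda,m}$ is a band and one of $\omega,\omega[1]$ lies outside $\operatorname{Sh}(S)$. By (b), $S$ contains some $B_{\lambda,m'}$. By (3.1), this object maps nontrivially to $N$, a contradiction. Lemma 5.2 gives $Z\in\operatorname{ext}S$. ∎

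## 6. Proof of Theorem B

The algebra $A$ is Gorenstein [GR], say of dimension $d$. Let $\mathcal P\subseteq\operatorname{mod}A$ be the subcategory of modules of finite projective dimension. All its members have projective dimension at most $d$. Every indecomposable module is a string or band module [BR]. The syzygy of a band module over a gentle algebra is projective, so band modules lie in $\mathcal P$.

By Lemma 2.1, $\ell\perp\ell'$ means that $\operatorname{Hom}(E(\ell),E(\ell')[i])=0$ for all $i>0$.

### 6.1. Accordions

**Lemma 6.1.** The modules $E(\ell)$, for $\ell$ an accordion, are exactly the string modules of $\tilde A$, finite or infinite. Two accordions are orthogonal in both directions if and only if their endpoints do not strictly interlace and, when they share an endpoint, their strings share a vertex.

*Proof.* The quiver of $\tilde A$ is a tree, so string modules are thin and indecomposable. They are accordions by Lemma 2.1(4). Conversely, an accordion is thin and indecomposable by Lemma 2.1(1). Among any three arrows at a vertex of a gentle quiver, two form a relation. So at most two arrows at each vertex act nontrivially, and the module is a string module.

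If the endpoints strictly interlace, then $\ell\rightsquigarrow\ell'[i]$ and $\ell'\rightsquigarrow\ell[1-i]$ for some $i$, and one of these degrees is positive. If the endpoints are distinct and do not interlace, there is no relation in any degree.

Distinct accordions with a common endpoint satisfy exactly one relation, say $\ell\rightsquigarrow\ell'[i]$, and $i\ge0$ because both are modules. If $i=0$, there is a nonzero homomorphism, so the strings share a vertex. Conversely, if $P_e\rightsquigarrow\ell$ and $P_e\rightsquigarrow\ell'$, the inequalities force the common endpoint to be the same coordinate of both lines. Hence $i=0$. ∎

**Lemma 6.2.** Let $\ell$ be an accordion of finite projective dimension. There are finite-dimensional accordions $\ell_n$ of finite projective dimension such that, for every line $y$ with $E(y)\in D^{\le0}(\tilde A)$,
$$\ell\perp y\iff\ell_n\perp y\text{ for all }n.$$

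*Proof.* Write $E(\ell)=M(w)$ for a string $w$. At a peak $e$ of $w$ there is the usual overlap sequence
$$0\to P_e\to M(w')\oplus M(w'')\to M(w)\to0.$$
Here $w'$ and $w''$ are obtained from $w$ by replacing everything on one side of $e$ with the corresponding arm of $P_e$.

Nonzero paths have bounded length, so each infinite end of $w$ contains infinitely many peaks. Let $\ell_n$ be the finite string obtained by making this replacement at the $n$th peak along each infinite end. Then $E(\ell_n)$ is obtained from $E(\ell)$ and projectives by extensions and summands. This gives finite projective dimension and the forward implication.

The natural maps $E(\ell_n)\to E(\ell_{n+1})$ have colimit $E(\ell)$. The Milnor sequence gives the converse, since all the Hom spaces involved are finite-dimensional. ∎

### 6.2. Resolving closures in $\mathcal P$

**Proposition 6.3.** Let $S_0\subseteq\mathcal P$ be a set of indecomposables containing the indecomposable projectives. Put
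$$\mathcal Y=\{y: s\perp y\text{ for every lift }s\text{ of a member of }S_0\}.$$
An indecomposable $Z\in\mathcal P$ with lift $z$ lies in the resolving closure of $S_0$ if and only if:

- $z\perp\mathcal Y$; and
- if $Z$ is a band and $z\in\mathcal Y$, then $S_0$ contains a band with the same axis and eigenvalue.

*Proof.* Let $\mathcal R$ be the resolving closure, and put $S=\{W[-j]:W\in S_0,\ j\ge0\}$. We claim that $\mathcal R=\operatorname{ext}S\cap\operatorname{mod}A$.

The right side is resolving, since $\operatorname{ext}S$ is closed under $[-1]$. For the other inclusion, consider the bounded complexes of projectives $X$ with $H^{<0}(X)=0$ and $\operatorname{coker}(X^{-1}\to X^0)\in\mathcal R$. This class is closed under homotopy equivalence and summands. It is closed under extensions, because these cokernels then form short exact sequences. It is closed under $[-1]$, which replaces the cokernel by a syzygy. It therefore contains $\operatorname{ext}S$, and the claim follows.

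Next let $\omega=(u,v)$ be an axis of a band *module*, and let $E(y)\in D^{\le0}(\tilde A)$. Then any relation $\omega\rightsquigarrow y[i]$ with $i>0$ is strict. Otherwise $y[i]$ has first coordinate $u$ or second coordinate $v$, and then $\beta_n\rightsquigarrow y[i]$ for $n\gg0$ or $n\ll0$. But $\beta_n$ is a projective in degree zero, since it maps nontrivially to the module $E(\omega)$. This would give $H^i(E(y))\ne0$.

Since $S_0$ contains the projectives, each of the conditions $y[1]\notin\operatorname{Sh}(S)$ and $y\in\mathcal Y$ forces $E(y)\in D^{\le0}(\tilde A)$. By the previous paragraph, the two conditions are equivalent.

Finally, $\mathcal Y$ is $G$-invariant and $\mathcal Y[1]\subseteq\mathcal Y$. So condition (a) of Theorem A becomes $z\perp\mathcal Y$, and the condition $\omega,\omega[1]\in\operatorname{Sh}(S)$ becomes $\omega\notin\mathcal Y$. ∎

### 6.3. The lamination of a resolving subcategory

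Let $\mathcal R\subseteq\mathcal P$ be resolving. Define $\mathcal Y$ as above, with $S_0$ the set of all indecomposables of $\mathcal R$. Put
$$\mathcal X=\{z:z\perp\mathcal Y\},\qquad\Lambda_{\mathcal R}=\mathcal X\cap\mathcal Y.$$
Then $\mathcal Y=\{y:\mathcal X\perp y\}$ and $\mathcal X[-1]\subseteq\mathcal X$. The next proof is an order-theoretic form of Wakamatsu's lemma.

**Proposition 6.4.** The set $\Lambda=\Lambda_{\mathcal R}$ is a maximal lamination. For every accordion $w$ of finite projective dimension,
$$w\perp\Lambda\iff w\in\mathcal X,\qquad\Lambda\perp w\iff w\in\mathcal Y.$$

*Proof.* Clearly $\Lambda$ is $G$-invariant and $\Lambda\perp\Lambda$. The indecomposable projective $\tilde A$-modules lie in $\mathcal X$, so $\mathcal Y\subseteq D^{\le0}$. The indecomposable injectives lie in $\mathcal Y$, so $\mathcal X\subseteq D^{\ge0}$. Thus $\Lambda$ consists of accordions. For every accordion $w$ we have $w[d]\in\mathcal Y$. Taking $w$ simple shows that members of $\Lambda$ have projective dimension at most $d$. So $\Lambda$ is a lamination.

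Both implications from right to left are trivial.

Suppose $w\notin\mathcal X$. Since $w$ has finite projective dimension and $\mathcal Y\subseteq D^{\le0}$, there is a largest $i>0$ such that $w[-i]\rightsquigarrow y$ for some $y\in\mathcal Y$. Put $w'=w[-i]$. By maximality of $i$, we have $w'\in\mathcal X$.

For any line $(a,b)$, the set of $y$ with $(a,b)\rightsquigarrow y$ is the rectangle $[a,b)\times[b,a^+)$. Order pairs of cuts coordinatewise. Both this rectangle and its complement are closed under infima of bounded chains. By Zorn's lemma, $\{y\in\mathcal Y:w'\rightsquigarrow y\}$ has a minimal element $\ell$.

We claim that $\ell\in\mathcal X$. Otherwise $\ell\rightsquigarrow y[1]$ for some $y\in\mathcal Y$. Lemma 2.1(3) gives a triangle $y\to m_1\oplus m_2\to\ell$, in which each nonzero $m_j$ is strictly smaller than $\ell$. By the long exact sequence, these $m_j$ lie in $\mathcal Y$. Since $\operatorname{Hom}(w',y[1])=0$, the nonzero map $w'\to\ell$ lifts. So $w'\rightsquigarrow m_j$ for some $j$, contradicting minimality. Therefore $\ell\in\Lambda$, and $w\perp\Lambda$ fails.

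Now suppose $w\notin\mathcal Y$. Since $w[d]\in\mathcal Y$, there is a largest $i>0$ such that $z\rightsquigarrow w[i]$ for some $z\in\mathcal X$. Then $w[i]\in\mathcal Y$. Using suprema of chains, choose a maximal $\ell\in\mathcal X$ with $\ell\rightsquigarrow w[i]$.

If $\ell\notin\mathcal Y$, then $z\rightsquigarrow\ell[1]$ for some $z\in\mathcal X$. In the triangle $\ell\to m_1\oplus m_2\to z$, the nonzero $m_j$ lie in $\mathcal X$ and are strictly larger than $\ell$. The map $\ell\to w[i]$ extends to $m_1\oplus m_2$, contradicting maximality. So $\ell\in\Lambda$, and $\Lambda\perp w$ fails.

The two equivalences show that every leaf of a lamination containing $\Lambda$ lies in $\mathcal X\cap\mathcal Y$. Hence $\Lambda$ is maximal. ∎

### 6.4. The case $\Sigma=\emptyset$

Let $\mathcal R\subseteq\mathcal P$ be resolving. For a closed leaf $\omega$ of $\Lambda_{\mathcal R}$, let $\Theta_{\mathcal R}(\omega)$ be the set of eigenvalues of the bands in $\mathcal R$ with axis $\omega$. Propositions 6.3 and 6.4 give
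$$\mathcal R=\mathcal R(\Lambda_{\mathcal R},\Theta_{\mathcal R},\emptyset).$$

Conversely, let $(\Lambda,\Theta)$ be given. Let $S_0$ be the set of indecomposables in $\mathcal P$ satisfying conditions (1) and (2) of Theorem B. It contains the indecomposable projectives, and its set $\mathcal Y$ contains $\Lambda$. By Proposition 6.3, each indecomposable in the resolving closure of $S_0$ again satisfies (1) and (2). So $\mathcal R=\mathcal R(\Lambda,\Theta,\emptyset)$ is resolving.

Let $\ell\in\Lambda$. Its approximations $\ell_n$ from Lemma 6.2 satisfy $\ell_n\perp\Lambda$, so they are lifts of string modules in $S_0$. Hence $\ell_n\perp\mathcal Y$ for all $n$, and Lemma 6.2 gives $\ell\in\mathcal X$. Thus $\Lambda\subseteq\Lambda_{\mathcal R}$. Equality holds because $\Lambda$ is maximal, and then $\Theta_{\mathcal R}=\Theta$. This proves the bijection for resolving subcategories of $\mathcal P$.

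It remains to compare two such subcategories. If $\mathcal R\subseteq\mathcal R'$, then $\Lambda'\subseteq\mathcal Y'\subseteq\mathcal Y$, so $\Lambda\perp\Lambda'$. The inclusion of eigenvalue sets is clear.

Conversely, suppose that $\Lambda\perp\Lambda'$ and that $\Theta\subseteq\Theta'$ on common closed leaves. Proposition 6.4 gives $\Lambda'\subseteq\mathcal Y$, so the members of $\mathcal R$ satisfy (1) for $\Lambda'$. If a band in $\mathcal R$ has its axis in $\Lambda'$, that axis lies in $\mathcal X\cap\mathcal Y=\Lambda$. So (2) holds as well, and $\mathcal R\subseteq\mathcal R'$.

### 6.5. Infinite projective dimension

The last step follows the pattern of Dao and Takahashi's theorem for complete intersections [DT]. We use two results.

First, by [AB], every $M\in\operatorname{mod}A$ has a *hull*
$$0\to M\to H_M\to C_M\to0$$
with $H_M\in\mathcal P$ and $C_M$ Gorenstein projective. The module $H_M$ is unique up to projective summands. Also, $\operatorname{Ext}^{>0}$ vanishes from Gorenstein projectives to modules of finite projective dimension.

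Second, by [Ka, Theorem 2.5], the singularity category is $\prod_{c\in\mathcal C(A)}D^b(k)/[l(c)]$, where $l(c)$ is the length of $c$. This is also the stable category of Gorenstein projectives. In particular, the syzygy functor permutes the indecomposables of each factor transitively.

**Lemma 6.5.** Put $\sigma(\mathcal R)=\bigcup_{M\in\mathcal R}\sigma(M)$. The map $\mathcal R\mapsto(\mathcal R\cap\mathcal P,\sigma(\mathcal R))$ is an order isomorphism from resolving subcategories of $\operatorname{mod}A$ to pairs $(\mathcal R_0,\Sigma)$, where $\mathcal R_0\subseteq\mathcal P$ is resolving and $\Sigma\subseteq\mathcal C(A)$. Its inverse sends $(\mathcal R_0,\Sigma)$ to
$$\{M:H_M\in\mathcal R_0,\ \sigma(M)\subseteq\Sigma\}.\tag{6.1}$$

*Proof.* The $d$th syzygy of any module is Gorenstein projective. So a resolving subcategory $\mathcal R$ contains every Gorenstein projective $C$ with $\sigma(C)\subseteq\sigma(\mathcal R)$. If $\sigma(M)\subseteq\sigma(\mathcal R)$, then $C_M\in\mathcal R$, because $\sigma(C_M)=\sigma(M)$. In that case $M\in\mathcal R$ if and only if $H_M\in\mathcal R$. Thus (6.1) recovers $\mathcal R$.

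Conversely, let $(\mathcal R_0,\Sigma)$ be given. The class (6.1) contains the projectives. It is closed under summands and syzygies, because direct sums and syzygies of hulls are hulls.

Consider an extension $0\to M'\to M\to M''\to0$. Its pushout along $M'\to H_{M'}$ is the pullback of an extension $0\to H_{M'}\to H\to H_{M''}\to0$, since $\operatorname{Ext}^2(C_{M''},H_{M'})=0$. The resulting map $M\to H$ is a hull. Also $\sigma(M)\subseteq\sigma(M')\cup\sigma(M'')$. So (6.1) is closed under extensions, and is therefore resolving.

Finally, we may take $H_M=M$ for $M\in\mathcal P$, and $H_M$ is projective when $M$ is Gorenstein projective. So (6.1) has invariants $(\mathcal R_0,\Sigma)$. ∎

It remains to check that, for $\mathcal R_0=\mathcal R(\Lambda,\Theta,\emptyset)$, the class (6.1) is described by conditions (1)–(3) of Theorem B. This is clear for indecomposables in $\mathcal P$.

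Any other indecomposable is a string module $M=FE(z)$. The category $\tilde A$ is Gorenstein, since $F$ preserves minimal resolutions of finite-dimensional modules. So [AB] also gives a hull
$$0\to E(z)\to\tilde H\to\tilde C\to0$$
of finite-dimensional $\tilde A$-modules, and its push-down is a hull of $M$.

The module $F\tilde H$ is a sum of string modules. It therefore lies in $\mathcal R_0$ exactly when $\operatorname{Ext}^{>0}(\tilde H,E(\ell))=0$ for all $\ell\in\Lambda$. Each such $\ell$ has finite projective dimension, so $\operatorname{Ext}^{>0}(\tilde C,E(\ell))=0$. Hence $F\tilde H\in\mathcal R_0$ if and only if $z\perp\Lambda$. This completes the proof of Theorem B. ∎

Proposition 6.3 and Lemma 6.5 also compute the resolving closure of an arbitrary family of modules $M_i$. It corresponds to the pair formed by the resolving closure of the $H_{M_i}$ and the set $\bigcup_i\sigma(M_i)$. This solves, for every gentle algebra, the closure problem treated for trees in [DS1, DS2].
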